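\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}
\newcommand{\tw}{\mathbf{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The Locality of Planar Graph Cyclability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A graph is $k$-cyclable if any $k$ of its vertices are contained in a cycle. Golovach, Kami\'nski, Maniatis, and Thilikos proved that this property can be decided on $n$-vertex planar graphs in $2^{2^{O(k^2\log k)}}\cdot n^2$ steps. We give a short proof of their theorem by showing that the property is local: it suffices to test it in balls of radial radius $O(k^2)$. The proof rests on one rerouting lemma, obtained by applying the pigeonhole principle twice, and needs neither the grid theorem nor vital linkages. We also recover the annotated version of the algorithm and give a short proof of {\sf co-W[1]}-hardness on split graphs.
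\end{abstract}

\section{Introduction}

One of the oldest theorems on connectivity, due to Whitney~\cite{Whitney32}, says that a graph on at least three vertices is $2$-connected exactly when any two of its vertices share a cycle. The two sides of this equivalence part ways when $2$ is replaced by a larger number. One side leads to $k$-connectivity, which is easy to test. The other leads to {\sl cyclability} and, in the extreme, to Hamiltonicity. The purpose of this paper is to give a simple explanation of why cyclability is nevertheless tractable in the plane.\medskip

\noindent{\it Cyclability}.
A set of vertices is \emph{cyclable} if some cycle contains it. A graph is \emph{$k$-cyclable} if all its $k$-vertex sets are cyclable; by convention this always holds for $k\le 1$. Dirac~\cite{Dirac60} showed that $k$-connected graphs are $k$-cyclable. Golovach, Kami\'nski, Maniatis, and Thilikos~\cite{GKMT} were the first to study the following decision problem.

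\begin{center}
\fbox{\begin{minipage}{10cm}
\noindent{\sc Cyclability}\\
{\sl Input}: An $n$-vertex graph $G$ and an integer $k\geq 0$.\\
{\sl Question}: Is $G$ $k$-cyclable?
\end{minipage}}
\end{center}

\noindent The case $k=n$ shows that the problem is {\sf NP}-hard on cubic planar graphs~\cite{GJT76}. It can be solved in polynomial time on interval graphs, bipartite permutation graphs, and cographs~\cite{CFG19}.\medskip

\noindent{\it Parameterized complexity}.
We take $k$ as the parameter and follow the terminology of~\cite{Cygan15}. In particular, {\sf FPT} is the class of problems solvable in $f(k)\cdot n^{O(1)}$ steps. It is proved in~\cite{GKMT} that {\sc Cyclability} is {\sf co-W[1]}-hard in general, and that on planar graphs it is in {\sf FPT} but is unlikely to have a polynomial kernel. Membership in {\sf FPT} now also follows, for much wider classes, from meta-theorems on first-order logic with disjoint-paths predicates~\cite{GST23,SSSTV24}. These use considerably heavier machinery, and their statements do not give the dependence on $k$ obtained in~\cite{GKMT}.

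More is known about finding a cycle through one given set of $k$ terminals. In a planar graph, a vertex separated from all terminals by enough concentric cycles can be deleted without changing the answer. Linearly many cycles suffice~\cite{Kawarabayashi08,GKMT}, and Gahlawat, Rathod, and Zehavi~\cite{GRZ25} lowered the number to $O(\log k)$, building on the segment types of Adler et al.~\cite{Adler17}. In a far more general setting, Bentert, Cavallaro, and Wiederrecht~\cite{BCW26} reroute a solution so that it crosses an insulated annulus at most twice. {\sc Cyclability} has the added difficulty that all $\binom nk$ terminal sets must be handled together.\medskip

\noindent{\it Our results}.
We give a new proof of the main theorem of~\cite{GKMT}.

\begin{theorem}[\cite{GKMT}]\label{thm:main}
On planar graphs, {\sc Cyclability} can be solved in $2^{2^{O(k^2\log k)}}\cdot n^2$ steps.
\end{theorem}

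We derive it from a structural statement that, as far as we know, is new. Call a vertex set $R$ \emph{$k$-good} in a graph if every $S\subseteq R$ with $2\le |S|\le k$ is cyclable in that graph. For a vertex $s$ of a plane graph, let $B(s,p)$ be the set of vertices reachable from $s$ in at most $p$ moves, where a move goes between two vertices of a common face.

\begin{theorem}\label{thm:local}
Let $G$ be a connected plane graph and let $k\ge 2$. Then $V(G)$ is $k$-good in $G$ if and only if, for every vertex $s$, the set $B(s,4k^2)$ is $k$-good in $G[B(s,4k^2+2k+1)]$.
\end{theorem}

These $n$ subgraphs have treewidth $O(k^2)$, so the algorithm consists of $n$ independent calls to a dynamic programming routine.

The algorithm of~\cite{GKMT} also solves an annotated problem, where only the $k$-subsets of a given set $R$ have to be cyclable. Our lemmas give this extension within the same time bound. Finally, we give a short proof of the hardness theorem of~\cite{GKMT}.

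\begin{theorem}[\cite{GKMT}]\label{thm:hard}
Deciding whether a split graph has a non-cyclable set of $k$ vertices is {\sf W[1]}-hard when parameterized by $k$.
\end{theorem}

\noindent{\it Our techniques}.
The proof in~\cite{GKMT} finds a large wall whose compass has small treewidth, extracts a railed annulus, deletes or uncolors a vertex, and recurses. Its correctness depends on a theory of vital cyclic linkages, which in turn uses the tilted grids of~\cite{Adler17}. Our proof of Theorem~\ref{thm:main} has none of these steps.

We consider a cycle through $k$ terminals that uses as few edges as possible outside a family of concentric cycles. If it goes too deep into the family between two consecutive terminals, then one pigeonhole argument splits it into two cycles of smaller total cost, and a second one merges these at no cost. This rerouting lemma keeps cycles close to their terminals. It also lets us glue two cycles across a wide annulus without terminals, so that an extremal non-cyclable set cannot be spread out. These are the two directions of Theorem~\ref{thm:local}. Beyond elementary graph theory, we use only standard results on computing embeddings and tree decompositions, and the treewidth bound for $p$-outerplanar graphs.

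Several ideas are borrowed. The cost function is that of~\cite{Adler17,GKMT}. The split followed by a merge is a form of the double-bridge exchange for the traveling salesman problem~\cite{LK73}. From~\cite{GKMT} we take the idea of gluing two cycles after adding an auxiliary terminal to each, the signatures of the dynamic program, the deletion and uncoloring scheme for the annotated problem, and the basic graph of the hardness reduction. Reducing a planar problem to pieces of small radius goes back to Baker~\cite{Baker94}; see also~\cite{FG01}.\medskip

\noindent{\it Structure of the paper}.
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:comb} contains the rerouting and gluing lemmas and the proof of Theorem~\ref{thm:local}. The algorithm is in Section~\ref{sec:alg} and its dynamic programming routine is in Section~\ref{sec:dp}. The annotated problem (Subsection~\ref{sec:ann}) and hardness (Section~\ref{sec:hard}) play no role in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:disc} has some closing remarks.

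\section{Definitions and preliminary results}\label{sec:def}

Graphs are finite and simple, and plane graphs are embedded in the sphere. We write $S+v$ for $S\cup\{v\}$. Unless stated otherwise $k\ge2$, and \emph{good} means $k$-good. If $|R|\ge k$, then $R$ is good exactly when all its $k$-subsets are cyclable.

Let $C$ be a cycle through a set $T$ of at least two vertices, called \emph{terminals}. The terminals cut $C$ into $|T|$ paths, which we call its \emph{segments}.

\paragraph{Concentric cycles.}
Pairwise disjoint cycles $D_1,\dots,D_r$ of a plane graph are \emph{concentric} if they bound closed disks $\Delta_1\subset\dots\subset\Delta_r$. A point is \emph{inside} $D_i$ if it is in the interior of $\Delta_i$, and \emph{outside} $D_i$ if it is not in $\Delta_i$. The reversed sequence is also concentric, with inside and outside exchanged.

A \emph{band} is a sequence of $4k+3$ concentric cycles. Its first and last cycles are its \emph{inner} and \emph{outer boundary}, and we identify the band with the closed annulus between them. Its \emph{inner side} consists of the points on or inside the inner boundary. Its \emph{outer side} consists of the points on or outside the outer boundary.

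\paragraph{Radial distance.}
A \emph{radial walk} of length $p$ is a sequence of vertices $v_0,\dots,v_p$ in which any two consecutive ones are incident to a common face. The \emph{radial distance} $d(u,v)$ is the least length of a radial walk from $u$ to $v$. Thus $B(s,p)=\{v\mid d(s,v)\le p\}$. Every face lies on one side of any given cycle. Hence a radial walk from one side of a cycle to the other contains a vertex of that cycle.

The next lemma is standard (compare~\cite[Lemma~3.17]{LPPS22}).

\begin{lemma}\label{lem:rings}
Let $s,t$ be vertices of a connected plane graph with $d(s,t)>p$. There are concentric cycles $D_1,\dots,D_p$ such that, for each $i$, the vertices of $D_i$ are at radial distance exactly $i$ from $s$, the set $B(s,i-1)$ is inside $D_i$, and $t$ is outside $D_i$. Each $D_i$ can be found in linear time.
\end{lemma}

\begin{proof}
Fix $i$. Call a face \emph{near} if it is incident to a vertex of $B(s,i-1)$, and let $F$ be the set of edges with a near face on exactly one side. An end of such an edge is incident to faces of both kinds, so its distance from $s$ is exactly $i$. Going around a vertex, we meet an even number of edges of $F$, so $F$ decomposes into cycles.

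All faces at $s$ are near and no face at $t$ is. A path in the dual graph from a face at $s$ to a face at $t$ therefore crosses $F$, and hence one of these cycles, an odd number of times. This cycle $D_i$ separates $s$ from $t$, and the construction takes linear time.

Let the inside of $D_i$ be the side containing $s$. A radial walk from $s$ to a vertex outside $D_i$ meets $D_i$, so $B(s,i-1)$ is inside $D_i$. In particular, for $i\geq 2$, so is $D_{i-1}$. The cycle $D_i$ together with its outside is then a connected set that contains $t$ and misses $D_{i-1}$, so it lies outside $D_{i-1}$. Thus the cycles are concentric.
\end{proof}

\paragraph{Treewidth.}
We use tree decompositions and the treewidth $\tw(G)$ as defined in~\cite[Chapter~7]{Cygan15}. A plane graph is \emph{$p$-outerplanar} if nothing is left after $p$ rounds of deleting all vertices of the outer face. Such a graph has treewidth at most $3p-1$~\cite{Bodlaender98}. Moreover, an optimal tree decomposition of an $n$-vertex graph of treewidth $w$ can be computed in $2^{O(w^3)}\cdot n$ steps~\cite{Bodlaender96}. We use these facts in the following form, whose hypothesis says that $H$ is $(p+1)$-outerplanar with outer face $f$.

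\begin{proposition}\label{prop:tw}
Let $H$ be an $n$-vertex plane graph with a face $f$ such that every vertex is within radial distance $p$ of some vertex of $f$. Then a tree decomposition of $H$ of width at most $3p+2$ can be computed in $2^{O(p^3)}\cdot n$ steps.
\end{proposition}

This applies to $H=G[B(s,p)]$ and any face at $s$, because shortest radial walks from $s$ stay in the ball and deleting vertices only enlarges faces.

\section{Rerouting and gluing cycles}\label{sec:comb}

Throughout this section $G$ is a plane graph.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $D_1,\dots,D_{2k+1}$ be concentric cycles, and let $C_0$ be a cycle through a set $T$ of terminals, where $2\le|T|\le k$ and no terminal lies on any $D_i$. Then $C_0\cup D_1\cup\dots\cup D_{2k+1}$ contains a cycle through $T$ in which every segment with both ends inside $D_1$ lies inside $D_{2k+1}$.
\end{lemma}

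\begin{proof}
The \emph{cost} of a subgraph is the number of its edges that belong to no $D_i$. A path that meets two different cycles $D_i$ has positive cost. Let $C$ be a cycle through $T$ of minimum cost in $C_0\cup D_1\cup\dots\cup D_{2k+1}$. Suppose that a segment $P$ of $C$ has both ends inside $D_1$ and meets $D_{2k+1}$. We construct a cheaper cycle through $T$.

Let $k+1\le i\le 2k$. The subpath of $P$ between its first and last vertices on $D_i$ visits $D_{2k+1}$, so it has positive cost. If $D_i$ met $C$ only in $P$, we could replace this subpath by an arc of $D_i$ and lower the cost. Hence $D_i$ contains a path $Q_i$ from $P$ to another segment, with no inner vertex on $C$. The ends of $Q_i$ are not terminals.

\smallskip\noindent{\it Splitting.}
There are $k$ paths $Q_i$ and at most $k-1$ segments other than $P$. So two of the paths, $Q_i$ and $Q_j$, end on the same segment $P'$. In each of $P$ and $P'$, delete the edges and inner vertices of the subpath between $Q_i$ and $Q_j$. What remains of $C$ is two disjoint paths that together contain $T$, and each of them contains one end of $P$. Adding $Q_i$ and $Q_j$ gives a $2$-regular graph through $T$. It is cheaper than $C$, because the deleted part of $P$ joins $D_i$ to $D_j$. So it is not a single cycle. It therefore consists of two disjoint cycles $C'\supseteq Q_i$ and $C''\supseteq Q_j$, each containing an end of $P$.

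\smallskip\noindent{\it Merging.}
The ends of $P$ are inside $D_1$ and $i,j\ge k+1$, so both $C'$ and $C''$ meet each of $D_1,\dots,D_{k+1}$. In each of these $k+1$ cycles choose a minimal path from $C'$ to $C''$. The chosen paths are disjoint, and they cut the annulus between $C'$ and $C''$ into $k+1$ regions. Each region is bounded by two of the paths, an arc of $C'$, and an arc of $C''$. The paths contain no terminals, so every terminal is on the boundary of just one region. Hence some region has no terminal on its boundary. In $C'\cup C''$, replace the two arcs of this region by its two paths. The result is a single cycle through $T$. It costs no more than $C'\cup C''$, and so less than $C$, a contradiction.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $S_1,S_2$ be non-empty sets of at most $k-1$ vertices each, and let $v_1,v_2$ be vertices. Suppose that some band has $S_1+v_1$ on its inner side and $S_2+v_2$ on its outer side. If $S_1+v_2$ and $S_2+v_1$ are cyclable, then so is $S_1\cup S_2$.
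\end{lemma}

\begin{proof}
Let the band be $D_0,\dots,D_{4k+2}$ and let $D=D_{2k+1}$ be its middle cycle. Apply Lemma~\ref{lem:reroute} to $T=S_1+v_2$ and $D_1,\dots,D_{2k+1}$. In the resulting cycle all segments lie inside $D$, except the two that end in $v_2$. Follow each of these two from its end in $S_1$, and discard everything after its first vertex on $D$. This leaves a path $P_1$ through $S_1$ that has two distinct ends on $D$ and otherwise lies inside $D$.

Symmetrically, there is a path $P_2$ through $S_2$ that has two distinct ends on $D$ and otherwise lies outside $D$. As $D$ is $2$-connected, Menger's theorem gives two disjoint, possibly trivial, paths in $D$ from the ends of $P_1$ to the ends of $P_2$. Together with $P_1$ and $P_2$ they form a cycle.
\end{proof}

We can now prove the locality theorem.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\rho=4k^2$ and $\rho'=\rho+2k+1$.

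Suppose that $V(G)$ is good, and let $S\subseteq B(s,\rho)$ with $2\le|S|\le k$. Choose a cycle $C_0$ through $S$ with as few vertices as possible that are not in $B(s,\rho')$, and assume that it has such a vertex $t$. Lemma~\ref{lem:rings} gives concentric cycles $D_{\rho+1},\dots,D_{\rho'}$ in $G[B(s,\rho')]$ with $S$ inside the first and $t$ outside the last. Lemma~\ref{lem:reroute} then gives a cycle through $S$ that avoids $t$ and has all its vertices in $V(C_0)\cup B(s,\rho')$. This contradicts the choice of $C_0$. So $S$ is cyclable in $G[B(s,\rho')]$.

Suppose now that $V(G)$ is not good. Choose a non-cyclable set $S=\{s_1,\dots,s_m\}$ with $2\le m\le k$, together with its numbering, so that $m$ is minimum and, subject to this, the vector
\[
\bigl(d(s_1,s_2),\ d(s_1,s_3),\ \dots,\ d(s_1,s_m)\bigr)
\]
is lexicographically minimum. It suffices to show that $S\subseteq B(s_1,\rho)$.

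Assume that $d(s_1,t)>\rho$ for some $t\in S$. Since $\rho\ge(k-1)(4k+3)$, the $\rho$ cycles given by Lemma~\ref{lem:rings} for $s_1$ and $t$ contain $k-1$ disjoint bands. None of these contains $s_1$ or $t$, so one of them avoids $S$. It divides $S$ into an inner part $S_1\ni s_1$ and an outer part $S_2\ni t$. We make two observations.
\begin{itemize}
\item \emph{$S_1+v_2$ is cyclable for every vertex $v_2$ of the outer boundary.} If $|S_2|\ge2$, this set is smaller than $S$. Otherwise it arises from $S$ by replacing $t$ with $v_2$. This decreases one entry of the vector and keeps the others.
\item \emph{$S_2+v_1$ is cyclable for some vertex $v_1$ of the inner boundary.} If $|S_1|\ge2$, this set is smaller than $S$ for every $v_1$. Otherwise $s_2\in S_2$, and a shortest radial walk from $s_1$ to $s_2$ meets the inner boundary in a vertex $v_1$. Replacing $s_1$ with $v_1$ decreases the first entry of the vector.
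\end{itemize}
By Lemma~\ref{lem:glue}, $S$ is cyclable, a contradiction.
\end{proof}

\section{The algorithm}\label{sec:alg}

We need one subroutine, which is described in Section~\ref{sec:dp}.\medskip

\noindent{\bf Algorithm DP}$(H,R,k,\mathcal D)$\\
{\sl Input:} An $n$-vertex graph $H$, a set $R\subseteq V(H)$, an integer $k\geq 2$, and a tree decomposition $\mathcal D$ of $H$ of width at most $w$.\\
{\sl Output:} Whether $R$ is $k$-good in $H$.\\
{\sl Running time:} $k^{O(1)}\cdot 2^{2^{O(w\log w)}}\cdot n$.\medskip

\noindent The main algorithm is as follows.\medskip

\noindent{\bf Algorithm Planar\_Cyclability}$(G,k)$\\
{\sl Input:} A connected $n$-vertex planar graph $G$ and an integer $k$, $2\le k\le n$.\\
{\sl Output:} Whether $G$ is $k$-cyclable.\\
{\sl Running time:} $2^{2^{O(k^2\log k)}}\cdot n^2$.\medskip

\noindent[{\sl Step 1.}] Embed $G$ in the sphere.\smallskip

\noindent[{\sl Step 2.}] For each vertex $s$, compute $H_s=G[B(s,4k^2+2k+1)]$, obtain a tree decomposition $\mathcal D_s$ of $H_s$ from Proposition~\ref{prop:tw}, and call {\bf DP}$(H_s,B(s,4k^2),k,\mathcal D_s)$.\smallskip

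\noindent[{\sl Step 3.}] Answer \yes{} if every call does, and \no{} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Instances with $k\le1$ or $k>n$ are trivial, and for all other values of $k$ a disconnected graph is a \no-instance. On the remaining instances the algorithm is correct by Theorem~\ref{thm:local}.

Step~1 takes linear time~\cite{HT74}. For each $s$, a breadth-first search in the vertex--face incidence graph finds both balls in $O(n)$ steps. The decomposition $\mathcal D_s$ has width $O(k^2)$ and is found in $2^{O(k^6)}\cdot n$ steps, and the call of {\bf DP} takes $2^{2^{O(k^2\log k)}}\cdot n$ steps. Summing over the $n$ choices of $s$ gives the bound.
\end{proof}

\subsection{The annotated problem}\label{sec:ann}

The proof of Theorem~\ref{thm:local} moves terminals to arbitrary vertices, which is not allowed when they must belong to a given set $R$. For this variant we delete and uncolor vertices, as in~\cite{GKMT}. No further combinatorial tool is required.

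\begin{lemma}\label{lem:ann}
Given a planar graph $G$, a set $R\subseteq V(G)$, and $k\ge2$, one can decide in $2^{2^{O(k^2\log k)}}\cdot n^2$ steps whether $R$ is $k$-good in $G$.
\end{lemma}

\begin{proof}
It suffices to describe a round of $2^{2^{O(k^2\log k)}}\cdot n$ steps that either answers the question or produces an equivalent instance with fewer vertices. If $|R|\le1$ we accept, and if $R$ meets two components we reject. Otherwise we keep only the component containing $R$, and embed it.

Put $r=2k+1$ and $p=2r+3k(4k+3)$. Fix a vertex $s$ and let $t$ maximize $\ell=d(s,t)$. If $\ell\le p$, then Proposition~\ref{prop:tw} and {\bf DP} solve the instance. Otherwise take the last $p$ of the $\ell-1$ cycles given by Lemma~\ref{lem:rings} and reverse their order. We obtain concentric cycles $D_1,\dots,D_p$ with $t$ inside $D_1$ and $s$ outside $D_p$.

Let $K$ be the subgraph drawn on or inside $D_p$. The vertices of $D_p$ are at distance $\ell-p$ from $s$, so a shortest radial walk from a vertex of $K$ to $s$ reaches $D_p$ within $p$ moves. Thus Proposition~\ref{prop:tw} gives a tree decomposition of $K$ of width $O(k^2)$.

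Let $I$ be the set of vertices on or inside $D_r$, and let $U$ be the set of vertices on or inside $D_{p-r}$. Lemma~\ref{lem:reroute}, applied to $D_{p-r+1},\dots,D_p$ and to $D_r,\dots,D_1$, shows the following.
\begin{itemize}
\item A subset of $U$ is good in $G$ if and only if it is good in $K$. So it can be tested by one call of {\bf DP}.
\item A set disjoint from $I$ is good in $G$ if and only if it is good in $G-t$.
\end{itemize}
We test $R\cap U$ and reject if it is not good. If it is good and $R\subseteq U$, we accept. It remains to reject or to find a set $R'$, disjoint from $I$, that is good if and only if $R$ is; the round then returns $(G-t,R')$. If $R\cap I=\emptyset$, take $R'=R$. So assume that $R$ meets both $I$ and $V(G)\setminus U$, and divide $D_{r+1},\dots,D_{p-r}$ into $3k$ disjoint bands.

\smallskip\noindent{\it Case 1. Every band meets $R$.}
Take $R'=R\setminus I$. Suppose that $R'$ is good, and let $S\subseteq R$ with $2\le|S|\le k$. To show that $S$ is cyclable, we may assume that it meets both $I$ and $V(G)\setminus U$. Then the bands contain at most $k-2$ vertices of $S$, so three consecutive bands avoid $S$. Pick $v_1\in R$ in the first and $v_2\in R$ in the third. The middle one divides $S$ into an inner part $S_1$ and an outer part $S_2$. Since $S_1+v_2\subseteq R\cap U$ and $S_2+v_1\subseteq R'$, Lemma~\ref{lem:glue} shows that $S$ is cyclable.

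\smallskip\noindent{\it Case 2. Some band avoids $R$.}
It divides $R$ into an inner part $R_1$ and an outer part $R_2$, both non-empty. Pick vertices $u_1$ on its inner boundary and $u_2$ on its outer boundary. We claim that $R$ is good if and only if $R_1+u_2$ and $R_2+u_1$ are both good.

The ``if'' direction is Lemma~\ref{lem:glue}. Conversely, let $R$ be good and pick $x_1\in R_1$ and $x_2\in R_2$. A cycle through $x_1$ and $x_2$ contains two disjoint paths between the boundaries of the band. These paths and the boundaries form a $2$-connected graph, so $\{u_1,u_2\}$ is cyclable. Now let $S_1\subseteq R_1$ with $1\le|S_1|<k$. The set $S_1+x_2$ is cyclable, so Lemma~\ref{lem:glue} with $S_2=\{u_2\}$, $v_1=u_1$, and $v_2=x_2$ shows that $S_1+u_2$ is cyclable. Hence $R_1+u_2$ is good and, symmetrically, so is $R_2+u_1$.

We therefore test $R_1+u_2\subseteq U$. We reject if it is not good, and otherwise take $R'=R_2+u_1$.
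\end{proof}

\section{Dynamic programming for Cyclability}\label{sec:dp}

We now describe Algorithm {\bf DP}. As in~\cite{GKMT}, it runs the usual dynamic program for a cycle through given terminals on all terminal sets at once, and identifies sets that behave alike.

\paragraph{Nice tree decompositions.}
In $w^{O(1)}\cdot n$ steps we turn $\mathcal D$ into a nice tree decomposition with $O(wn)$ nodes~\cite[Chapter~7]{Cygan15}. Its root and leaves have empty bags. Each non-leaf node introduces a vertex, forgets a vertex, introduces an edge between two vertices of its bag, or joins two children with the same bag. Every edge is introduced exactly once. For a node $z$, let $X_z$ be its bag. Let $Y_z$ be the set of vertices forgotten, and $E_z$ the set of edges introduced, at or below $z$.

\paragraph{Tables.}
A \emph{fragment} at $z$ is a set $F\subseteq E_z$ that forms either one cycle or a possibly empty family of disjoint paths with all ends in $X_z$. Its \emph{trace} records the degree in $F$ of each vertex of $X_z$, the pairs of ends of its paths, and whether it is a cycle. There are $2^{O(w\log w)}$ possible traces. The \emph{signature} $\sigma_z(S)$ of a set $S\subseteq Y_z$ is the set of traces of the fragments that cover $S$. The \emph{table} of $z$ is
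\[
\bigl\{(|S|,\sigma_z(S)) \bigm| S\subseteq R\cap Y_z,\ |S|\le k\bigr\},
\]
and it has at most $(k+1)\cdot2^{2^{O(w\log w)}}$ entries. At the root the non-empty fragments are exactly the cycles of $H$. So $R$ is good if and only if the table of the root has no entry $(i,\emptyset)$ with $i\ge2$. The tables are computed from the leaves up.

\paragraph{Leaf node.}
The only entry is $(0,\{\tau\})$, where $\tau$ is the trace of the empty fragment.

\paragraph{Node introducing a vertex $v$.}
The fragments do not change. In every trace we give $v$ degree $0$.

\paragraph{Node forgetting a vertex $v$.}
The fragments are those of the child in which $v$ has degree $0$ or $2$, and the latter are the ones that cover $v$. For a signature $\sigma$ of the child, let $\sigma^{j}$ consist of its traces in which $v$ has degree $j$, with $v$ removed. Each entry $(i,\sigma)$ of the child yields $(i,\sigma^0\cup\sigma^2)$. If $v\in R$ and $i<k$, it also yields $(i+1,\sigma^2)$.

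\paragraph{Join node.}
The two children $z_1,z_2$ partition both $Y_z$ and $E_z$, and edges of $E_{z_1}$ and $E_{z_2}$ can meet only in $X_z$. Hence the fragments covering $S$ are the unions $F_1\cup F_2$ that are themselves fragments, where $F_j$ is a fragment at $z_j$ covering $S\cap Y_{z_j}$.

If one of $F_1,F_2$ is a cycle, the union is a fragment exactly when the other is empty. Otherwise it is a fragment exactly when the degrees sum to at most $2$ at each vertex of $X_z$ and the pairs of ends, viewed as the edges of a multigraph, form a forest or a single cycle. So the two traces determine whether the union is a fragment, and they also determine its trace. Write $\sigma_1*\sigma_2$ for the set of traces obtained in this way from a trace in $\sigma_1$ and a trace in $\sigma_2$. Each pair of entries $(i_1,\sigma_1)$ and $(i_2,\sigma_2)$ of the children with $i_1+i_2\le k$ yields $(i_1+i_2,\sigma_1*\sigma_2)$.

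\paragraph{Node introducing an edge $e$.}
This is a join with the graph whose only edge is $e$. Each entry $(i,\sigma)$ yields $(i,\sigma*\sigma_e)$, where $\sigma_e$ consists of the traces of $\emptyset$ and $\{e\}$.\medskip

The work at a node is polynomial in the above bound on the table size. The total is $k^{O(1)}\cdot2^{2^{O(w\log w)}}\cdot n$ steps, as claimed.

\section{Hardness of the Cyclability problem}\label{sec:hard}

We adapt the split graph of~\cite{GKMT} by representing each edge many times. This creates enough slack for one application of Hall's theorem to replace the Hamiltonicity criterion and the case analysis used there.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(G,k)$, with $3\le k\le |V(G)|$, be an instance of the {\sf W[1]}-hard problem {\sc Clique}. Put
\[
h=4k\binom k2\qquad\text{and}\qquad c=\frac hk-2=2k(k-1)-2 .
\]
Build a split graph $G'$ as follows. For each $x\in V(G)$ take a set $K_x$ of $c+1$ vertices, and make the union of these sets a clique. For each edge $xy$ of $G$ add $4k$ \emph{edge-vertices} with neighborhood $K_x\cup K_y$. We show that $G$ has a $k$-clique if and only if $G'$ has a non-cyclable set of $h$ vertices.

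A $k$-clique gives an independent set of $h$ edge-vertices that has only $k(c+1)<h$ neighbors. No cycle contains this set.

Now suppose that $G$ has no $k$-clique, and let $Z$ be a set of at most $h$ edge-vertices. We claim that each member of $Z$ can be assigned to an end of its edge so that no vertex of $G$ receives more than $c$ members. If not, Hall's theorem gives a non-empty set $X\subseteq V(G)$ such that more than $c|X|$ members of $Z$ come from edges of $G[X]$. As $c\ge2k$, we have $c(k+1)\ge h$, so $|X|\le k$. If $G[X]$ has $m$ edges, then $4km>c|X|$, and therefore
\[
2m>(k-1)|X|-\frac{|X|}{k}\ge(k-1)|X|-1 .
\]
Thus $G[X]$ has at most $k$ vertices and average degree at least $k-1$. It is a $k$-clique, and this contradiction proves the claim.

Arrange each $K_x$ as a path with $c$ edges, and insert the members of $Z$ assigned to $x$ into distinct edges of this path. Joining all these paths cyclically gives a cycle through $Z$ and the whole clique. Hence every set of $h$ vertices of $G'$ is cyclable.
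\end{proof}

\section{Discussion}\label{sec:disc}

The radius in Theorem~\ref{thm:local} is essentially the number of terminals times the number of cycles in a band. When all terminals lie on one side, $O(\log k)$ concentric cycles suffice for rerouting~\cite{GRZ25}. Gluing needs Lemma~\ref{lem:reroute} with one terminal on the far side. A logarithmic bound for that case would reduce the radius to $O(k\log k)$, and we leave the optimal radius open.

The second exponential in the running time comes only from the sets of traces in Section~\ref{sec:dp}. Whether it can be avoided was asked in~\cite{GKMT}. By Theorem~\ref{thm:local}, it would be enough to avoid it for the annotated problem on $O(k^2)$-outerplanar graphs.

\end{document}
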